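\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{xspace}
\usepackage{epigraph}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}

\newcommand{\PSPACE}{\textsf{PSPACE}\xspace}
\newcommand{\EXPTIME}{\textsf{EXPTIME}\xspace}
\newcommand{\probR}{\textsc{Rendezvous}\xspace}
\newcommand{\probRT}{\textsc{Rendezvous in Time}\xspace}
\newcommand{\problembox}[3]{%
\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
#1\\[2pt]
\begin{tabular}{@{}p{0.1\linewidth}p{0.85\linewidth}@{}}
\emph{Input:} & #2\\
\emph{Task:} & #3
\end{tabular}
\end{minipage}}\end{center}}

\begin{document}

\title{Keeping Romeo and Juliet Apart Without a Clock\\
Or a Short Hardness Proof for Rendezvous Games}
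\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\epigraph{\scriptsize Wisely and slow; they stumble that run fast.}{--- {\sl\scriptsize William Shakespeare, Romeo and Juliet}}

\begin{abstract}
\noindent In the rendezvous game with adversaries, {\sl Facilitator} tries to bring his two agents to the same vertex of a graph, while {\sl Divider} obstructs them with $k$ agents. Fomin, Golovach, and Thilikos proved that determining the winner is \PSPACE-hard, both with and without a limit on the number of steps. We give a short, self-contained proof of their theorem. One graph serves both versions of the game, and no argument about this graph looks more than three steps ahead. The same construction gives a direct proof of the stronger result of Gahlawat, K\v{r}i\v{s}\v{t}an, and Valla that the game is \EXPTIME-hard.
\end{abstract}

\section{Introduction}\label{sec:intro}

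Romeo and Juliet walk on a graph and want to meet, and a team of mobile guards stands in their way. This is the \emph{Rendezvous Game with Adversaries} of Fomin, Golovach, and Thilikos~\cite{FGT}. Our aim is to give a simple explanation of why it is hard to tell who wins.

The rules are these. The board is a finite connected undirected graph $G$. \emph{Facilitator} controls two agents $R$ and $J$, which start at given vertices $s$ and $t$. \emph{Divider} controls $k$ agents and chooses their starting vertices in $V(G)\setminus\{s,t\}$, with repetitions allowed. The players then alternate, Facilitator first. On his turn, a player may move each of his agents along one edge, but never onto a vertex held by the opponent. Both players see everything. Facilitator wins as soon as $R$ and $J$ share a vertex, and Divider wins if this never happens. A \emph{step} is a move of Facilitator together with the reply of Divider. Two decision problems arise.

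\problembox{\probR}{A graph $G$, vertices $s,t\in V(G)$, and an integer $k\geq 1$.}{Determine whether Facilitator can force a meeting against $k$ agents.}

\problembox{\probRT}{A graph $G$, vertices $s,t\in V(G)$, and integers $k,\tau\geq 1$.}{Determine whether Facilitator can force a meeting against $k$ agents within $\tau$ steps.}

\medskip
\noindent{\bf Our results.}
We give a new proof of the main hardness theorem of~\cite{FGT} (Theorem~4 there): \probR and \probRT are \PSPACE-hard. As in the original proof, the value of $\tau$ is linear in the number of variables of a quantified formula, so the result holds even for unary $\tau$.

The original reduction is a race. Divider's agents run along paths whose lengths are tuned to the quantifier prefix, and two inductive invariants keep track of who is on schedule. A second graph, with several further families of timed paths and auxiliary agents, is needed to remove the time limit.

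Our reduction has no schedule. The vertex of $R$ names a request, and Divider's agents store a truth assignment that has to meet this request. If they fail to do so, Facilitator wins within three steps. If Facilitator leaves the simulation, one of his agents is locked up within two steps.

The main obstacle is that edges are undirected, so that any change of the assignment can be undone. We overcome it by a pigeonhole argument. The vertex of each agent storing a variable also records where $R$ came from, and the agent can use an edge backwards only if $R$ returns to the recorded vertex. Every request is named by more vertices than there are agents, so $R$ can always avoid all the recorded ones.

Because nothing is timed, the simulation can run for arbitrarily many rounds. With no change to the construction, this yields \EXPTIME-hardness as well.

\medskip
\noindent{\bf Related work.}
\EXPTIME-completeness of \probR was conjectured in~\cite{FGT} and proved by Gahlawat, K\v{r}i\v{s}\v{t}an, and Valla~\cite{GKV}. Their proof goes through the guarding game. The hardness of that game, due to \v{S}\'amal and Valla~\cite{SV}, is itself a reduction with many gadgets from a formula game of Stockmeyer and Chandra~\cite{SC}. We use none of these results. Misra, Mulpuri, Tale, and Viramgami~\cite{MMTV} showed that \probR is \textsf{co-NP}-hard on graphs of bounded treewidth. The lower bounds of~\cite{FGT} for the parameter $k$ have a short separate proof, which we do not revisit.

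Several of our ingredients are borrowed. Pinning an agent to a common neighbor of $R$ and $J$, and using it to close the way back once one of them leaves, comes from~\cite{FGT}. Our test paths adapt the \textsc{Set Cover} gadget of that paper, and they play the role of the Blocker gadget of~\cite{SV}. Storing each variable in the position of one agent is common to~\cite{FGT,SV}. The auxiliary game of Section~\ref{sec:prelim} is in the spirit of the formula games of~\cite{SC} and of existential pebble games~\cite{KP}. Recording the previous vertex of a walk is the familiar line digraph construction. What we add is its combination with many copies of each request, which takes the place of timing.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:prelim} recalls the standard facts we need and defines the auxiliary game. Section~\ref{sec:pspace} contains the whole proof of \PSPACE-hardness. Section~\ref{sec:exp} derives \EXPTIME-hardness, and Section~\ref{sec:concl} closes with open questions.

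\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Graphs and formulas.}
Graphs are simple and undirected. During a play, a vertex is \emph{free} if it carries no agent of Divider, and a set of vertices is free if all its elements are. The \emph{literals} of a Boolean variable $x$ are $x$ and $\overline{x}$. We regard a clause of a CNF formula as a set of literals.

\medskip
\noindent{\bf Complexity.}
It is \PSPACE-complete to decide the truth of a formula
$\forall x_1\exists y_1\cdots\forall x_m\exists y_m\,\psi$ with $\psi$ in CNF~\cite{SM}. This is the only outside result used in Section~\ref{sec:pspace}. Since \PSPACE is closed under complement, deciding falsity is \PSPACE-complete too.

\medskip
\noindent{\bf Request games.}
A \emph{request game} is given by a set $X$ of Boolean variables and a list of \emph{requests} $(S,\psi)$, where $S\subseteq X$ and $\psi$ is a CNF formula over $X$. It is played by \emph{Client} and \emph{Server}. First, Server chooses an assignment to $X$. In every round, Client issues a request $(S,\psi)$ from the list. Server must \emph{answer} it by changing the values of some variables of $S$, possibly none, so that the resulting assignment satisfies $\psi$. Client wins if a request cannot be answered, and Server wins if the play goes on forever.

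\section{PSPACE-hardness of the rendezvous game}\label{sec:pspace}

We first show that the rendezvous game simulates every request game.

\begin{lemma}\label{lem:sim}
Given a request game with $n$ variables, one can construct in polynomial time a connected graph $G$ and vertices $s,t$ such that the following holds against $k=n+2$ agents of Divider.
\begin{itemize}
\item[(i)] If Server has a winning strategy, then so does Divider.
\item[(ii)] If Client can win within $r$ rounds, then Facilitator can win within $r+3$ steps.
\end{itemize}
\end{lemma}

\begin{proof}
Add to the list an \emph{idle} request, with $S=\emptyset$ and the empty formula. Then add the clauses $x\vee\overline{x}$, for all $x\in X$, to the formula of every request. This affects the hypothesis of neither (i) nor (ii). The graph $G$ is built as follows (see Figure~\ref{fig:test}).
\begin{itemize}
\item Take a clique $A$ with $k+1$ vertices for each request, and write $(S_b,\psi_b)$ for the request of $b\in A$. Let $s\in A$ be a vertex of the idle request.
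\item Add vertices $t,z,z'$, and make both $z$ and $z'$ adjacent to $t$ and to all of $A$.
\item Add a vertex $[a,b,\ell]$ for all $a,b\in A$ and every literal $\ell$. (It is read as ``$R$ came from $a$ to $b$, and $\ell$ is true''.) For $a,b,c\in A$ with $b\neq c$ and literals $\ell,\ell'$ of the same variable $x$,
\begin{equation}\label{eq:edge}
\text{join }[a,b,\ell]\text{ to }[b,c,\ell']\quad\text{if }\ell=\ell'\text{ or }x\in S_c.
\end{equation}
\item For every $b\in A$ and every clause $C$ of $\psi_b$, let $V(b,C)=\{[a,b,\ell]\mid a\in A,\ \ell\in C\}$. Add $k+1$ \emph{test paths} $b\,p\,u\,v\,w\,t$, each with four new internal vertices. On each of them, make $p$ adjacent to $z$, and $u$ adjacent to all of $V(b,C)$.
\end{itemize}
This takes polynomial time. The graph is connected, since each $[a,b,\ell]$ lies in a set $V(b,x\vee\overline{x})$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,fill,inner sep=1.6pt}]
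\draw[gray] (-0.5,0) ellipse (1.1 and 0.8);
\node at (-1.05,0) {$A$};
\node[vx,label=below:$b$] (b) at (0,0) {};
\node[vx,label=below:$p$] (p) at (2,0) {};
\node[vx,label=above:$u$] (u) at (4,0) {};
\node[vx,label=below:$v$] (v) at (6,0) {};
\node[vx,label=below:$w$] (w) at (8,0) {};
\node[vx,label=below:$t$] (t) at (10,0) {};
\node[vx,label=above:$z$] (z) at (5,1.3) {};
\node[vx,label=above:$z'$] (y) at (5,2.3) {};
\draw[thick] (b)--(p)--(u)--(v)--(w)--(t);
\draw (b)--(z)--(t) (b)--(y)--(t) (p)--(z);
\draw[gray,rounded corners] (2.8,-1.5) rectangle (5.2,-0.9);
\foreach \x in {3.2,4,4.8} {\node[vx] at (\x,-1.2) {}; \draw (u)--(\x,-1.2);}
\node at (6.05,-1.2) {$V(b,C)$};
\end{tikzpicture}
\caption{One test path for a clause $C$ of $\psi_b$. The edges~\eqref{eq:edge} are not shown.}
\label{fig:test}
\end{figure}

Call a position \emph{regular} if $R$ is at some $b\in A$, $J$ is at $t$, and there is an assignment $\alpha$ satisfying $\psi_b$ such that Divider's agents stand on $z$, on $z'$, and on one vertex $[a_\ell,b,\ell]$ for each of the $n$ literals $\ell$ that are true under $\alpha$. We say that this position \emph{stores} $\alpha$.

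\medskip
To prove (i), we let Divider store the assignments of a winning strategy of Server. He starts on $z$, $z'$, and the vertices $[s,s,\ell]$ with $\ell$ true under Server's initial assignment. This position is regular. Consider any move of Facilitator from a regular position with $R$ at $b$. As $z$ and $z'$ are occupied, one of three cases occurs.
\begin{itemize}
\item \emph{$R$ stays in $A$ and $J$ stays at $t$.} If $R$ does not move, neither does Divider. If $R$ moves to $c\neq b$, Divider takes Server's answer to $(S_c,\psi_c)$. He moves the agent on $[a_\ell,b,\ell]$ to $[b,c,\ell']$, where $\ell'$ is the literal of the same variable that is now true. These edges exist by~\eqref{eq:edge}, and the new position is regular.
\item \emph{$R$ moves to the vertex $p$ of a test path,} for a clause $C$ of $\psi_b$. The stored assignment satisfies $C$, so some agent stands in $V(b,C)$. Divider moves it to $u$ and moves the agent on $z'$ to $b$. This is legal, because $J$ is at $t$ or at a neighbor of $t$. All three neighbors $b,z,u$ of $p$ are now occupied, and $R$ is locked up.
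\item \emph{$R$ stays in $A$ and $J$ moves to the vertex $w$ of a test path.} Divider moves the agent on $z'$ to $t$, and the agent on $z$ to the vertex $p$ of that path. After Facilitator's next move, $J$ is at $v$ or $w$. None of $u,v,w$ has a neighbor in $A$, so $R$ is at none of them. Divider moves from $p$ to $u$, and $J$ is locked up between $u$ and $t$.
\end{itemize}
In the last two cases, Divider wins by never moving again. Hence $R$ and $J$ never meet, which proves (i).

\medskip
For (ii), we show that Divider cannot afford to leave the regular positions.

\begin{claim}\label{cl:regular}
Suppose that $R$ is at $b\in A$, $J$ is at $t$, and Facilitator is to move. If the position is not regular, then Facilitator can win within three steps.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:regular}]
If $z$ or $z'$ is free, $R$ and $J$ meet there at once. Suppose that $V(b,C)$ is free for some clause $C$ of $\psi_b$. One of the $k+1$ test paths for $b$ and $C$ is free, and Facilitator moves $R$ to its vertex $p$ and $J$ to its vertex $w$. The vertices $u,v$ and all their neighbors are free, so $u$ and $v$ are still free after Divider's reply. Facilitator moves $R$ to $u$ and $J$ to $v$, and they meet in the third step.

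Otherwise, there are agents on $z$, on $z'$, and in every set $V(b,C)$. The $n$ sets $V(b,x\vee\overline{x})$ are disjoint and $k=n+2$. So each of them contains exactly one agent, and the only other agents are those on $z$ and $z'$. The literals of these $n$ agents define an assignment. It satisfies $\psi_b$ because no $V(b,C)$ is free. Thus the position is regular.
\end{proof}

As long as the position is regular, Facilitator keeps $J$ at $t$ and follows Client's strategy, treating the stored assignments as Server's choices. Suppose that $R$ is at $b$, the agents are on $z$, $z'$, and the vertices $[a_\ell,b,\ell]$, and Client's strategy calls for some request. This request has $k+1>n+1$ vertices in $A$. Facilitator moves $R$ to one of them, say $c$, that differs from $b$ and from all $n$ vertices $a_\ell$.

Assume that the position after Divider's reply is regular, and consider the agent on the new vertex $[a,c,\ell']$ of a variable $x$. Apart from vertices of test paths, which were free, this vertex has only neighbors whose literal is $x$ or $\overline{x}$. So the agent came from the old vertex $[a_\ell,b,\ell]$ of $x$, and since $b\neq c$, it used an edge~\eqref{eq:edge}. Had it used this edge from right to left, we would have $a_\ell=c$, contrary to the choice of $c$. Hence it went from left to right, and $\ell=\ell'$ or $x\in S_c$. The new assignment therefore differs from the old one only on $S_c$. As it satisfies $\psi_c$, it answers Client's request.

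Server cannot answer $r$ requests of Client's strategy. So a position that is not regular arises after at most $r$ steps, possibly at the very start, and Claim~\ref{cl:regular} completes the proof of~(ii).
\end{proof}

It remains to express a quantified formula by requests.

\begin{theorem}[\cite{FGT}]\label{thm:pspace}
Both \probR and \probRT are \PSPACE-hard, the latter even when $\tau$ is written in unary.
\end{theorem}

\begin{proof}
Let $\varphi=\forall x_1\exists y_1\cdots\forall x_m\exists y_m\,\psi$ with $\psi$ in CNF. We define a request game on the variables of $\varphi$. For every $i\in\{1,\ldots,m\}$ and $\ell\in\{x_i,\overline{x}_i\}$, it has the request
\[
\big(\{x_i,y_i,y_{i+1},\ldots,y_m\},\ \psi\wedge\ell\big).
\]

Suppose that $\varphi$ is true. Then there are functions $f_1,\ldots,f_m$ such that $\psi$ holds whenever $y_j=f_j(x_1,\ldots,x_j)$ for all $j$. Server wins by maintaining these equalities, which is possible because a change of $x_i$ affects only $y_i,\ldots,y_m$.

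Suppose that $\varphi$ is false, and fix a winning strategy of the universal player in its evaluation game. In round $i$, Client requests the literal of $x_i$ that this strategy chooses for the current values of $x_1,y_1,\ldots,x_{i-1},y_{i-1}$. The variables $x_i$ and $y_i$ cannot change after round $i$. If Server answered all $m$ requests, the final assignment would thus satisfy $\psi$ and be a play of the fixed strategy, which is impossible. So Client wins within $m$ rounds.

Let $G,s,t,k$ be given by Lemma~\ref{lem:sim}. If $\varphi$ is true, Divider prevents the meeting forever. If $\varphi$ is false, Facilitator wins within $\tau=m+3$ steps. Hence each of $(G,s,t,k)$ and $(G,s,t,k,\tau)$ is a yes-instance exactly when $\varphi$ is false.
\end{proof}

\section{EXPTIME-hardness from the same construction}\label{sec:exp}

This section is not needed for Theorem~\ref{thm:pspace}. It uses the following classical result.

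\begin{proposition}[Chandra, Kozen, and Stockmeyer~\cite{CKS}]\label{prop:atm}
Every language in \EXPTIME is accepted by an alternating Turing machine that runs in polynomial space.
\end{proposition}

\begin{theorem}[\cite{GKV}]\label{thm:exp}
\probR is \EXPTIME-hard.
\end{theorem}

\begin{proof}
Fix a machine as in Proposition~\ref{prop:atm} and an input for it. Encode the configurations by strings of $N$ bits, with $N$ polynomial in the length of the input, and let $\gamma_0$ be the initial one. We may assume that every configuration $\gamma$ is accepting, existential, or universal, and that in the last two cases it has two successors $\delta_0(\gamma)$ and $\delta_1(\gamma)$, possibly equal. (A rejecting configuration is made its own only successor.)

Let $W_0$ be the set of accepting configurations. Obtain $W_{j+1}$ from $W_j$ by adding the existential configurations with a successor in $W_j$ and the universal ones with both successors in $W_j$. The input is accepted if and only if $\gamma_0\in W=\bigcup_j W_j$.

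Our request game has two blocks $P$ and $Q$ of $N$ variables each, and a block $Z$ of auxiliary variables. For $i\in\{0,1\}$, consider the following condition: either $P$ is an existential configuration and $Q=\delta_i(P)$, or $P$ is a universal configuration and $Q\in\{\delta_0(P),\delta_1(P)\}$. It can be checked in polynomial time. The standard translation of circuits into CNF, with one variable of $Z$ per gate, gives in polynomial time a CNF formula $\theta_i(P,Q,Z)$ such that the condition is equivalent to $\exists Z\,\theta_i$. There are four requests:
\[
\mathsf{reset}=(P,\ P=\gamma_0),\qquad
\mathsf{copy}=(P,\ P=Q),\qquad
\mathsf{next}_i=(Q\cup Z,\ \theta_i)\quad\text{for }i\in\{0,1\}.
\]
The bitwise equalities are written in CNF in the obvious way.

Suppose that $\gamma_0\notin W$. Server starts with $P=Q=\gamma_0$ and keeps both $P$ and $Q$ equal to configurations outside $W$. The requests $\mathsf{reset}$ and $\mathsf{copy}$ preserve this property. He can also answer $\mathsf{next}_i$ while preserving it. Indeed, $P$ is not accepting, both its successors are outside $W$ if it is existential, and at least one is if it is universal.

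Suppose that $\gamma_0\in W$. Client issues $\mathsf{reset}$, so that $P\in W$. While $P\in W_{j+1}\setminus W_j$ for some $j$, he issues $\mathsf{next}_i$, choosing $i$ with $\delta_i(P)\in W_j$, and then $\mathsf{copy}$. This forces $P\in W_j$. After fewer than $2^N$ repetitions $P$ is accepting, and $\mathsf{next}_0$ cannot be answered.

By Lemma~\ref{lem:sim}, Facilitator wins on the resulting graph exactly when the input is accepted.
\end{proof}

In this proof Client needs at most $2^{N+1}$ rounds. Taking $\tau=2^{N+1}+3$, we see that \probRT is \EXPTIME-hard too when $\tau$ is written in binary.

\section{Conclusion}\label{sec:concl}

The \PSPACE-hardness and the \EXPTIME-hardness of the Rendezvous Game with Adversaries both follow from one simulation lemma, applied to two short lists of requests.

Our graphs are dense, and the pigeonhole argument relies on $R$ having many vertices to choose from at every step. We do not know whether the method can be adapted to sparse graphs. Is \probR \PSPACE-hard on planar graphs? Can the \textsf{co-NP}-hardness for bounded treewidth from~\cite{MMTV} be raised to \PSPACE-hardness? It would also be interesting to see whether recording the opponent's previous vertex shortens the hardness proofs of other pursuit games on undirected graphs.

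\begin{thebibliography}{9}

\bibitem{CKS}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation.
\emph{J. ACM}, 28(1):114--133, 1981.

\bibitem{FGT}
F.~V. Fomin, P.~A. Golovach, and D.~M. Thilikos.
Can Romeo and Juliet meet? Or rendezvous games with adversaries on graphs.
\emph{Information and Computation}, 293:105049, 2023.
Theorem numbers refer to the 2021 preprint arXiv:2102.13409.

\bibitem{GKV}
H.~Gahlawat, J.~M. K\v{r}i\v{s}\v{t}an, and T.~Valla.
Romeo and Juliet is EXPTIME-complete.
In \emph{MFCS 2024}, LIPIcs 306, pages 54:1--54:16, 2024.

\bibitem{KP}
P.~G. Kolaitis and J.~Panttaja.
On the complexity of existential pebble games.
In \emph{CSL 2003}, LNCS 2803, pages 314--329, 2003.

\bibitem{MMTV}
N.~Misra, M.~Mulpuri, P.~Tale, and G.~Viramgami.
Romeo and Juliet meeting in forest like regions.
In \emph{FSTTCS 2022}; arXiv:2210.02582.

\bibitem{SV}
R.~\v{S}\'amal and T.~Valla.
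The guarding game is E-complete.
\emph{Theoretical Computer Science}, 521:92--106, 2014; arXiv:1112.6140.

\bibitem{SC}
L.~J. Stockmeyer and A.~K. Chandra.
Provably difficult combinatorial games.
\emph{SIAM J. Comput.}, 8(2):151--174, 1979.

\bibitem{SM}
L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time.
In \emph{STOC 1973}, pages 1--9, 1973.

\end{thebibliography}

\end{document}
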